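# Operator Hilbert spaces without the operator approximation property: three summands and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a subspace of $C\oplus OH\oplus R$ without the operator approximation property; two of these summands never suffice. We then determine exactly how close to $OH$ a quotient of a subspace of $R\oplus C$ can be and still fail this property. The critical rate is logarithmic. For general Hilbertian operator spaces there is no critical rate.

## Introduction and Preliminaries

Enflo [E] found the first Banach space without the approximation property, and Szankowski [S] gave explicit examples inside $\ell_p$. No example can be too close to a Hilbert space. Johnson and Szankowski [JS] proved that $X$ has the approximation property whenever the distances from its $n$-dimensional subspaces to $\ell_2^n$ grow slowly enough.

For operator spaces, even a Hilbert space can fail the operator approximation property (OAP). Arias [A] proved this by applying Szankowski's method to an infinite $\ell_2$-sum of row spaces. The published version of [A] also has an example in a noncommutative $L_p$-space, $p\neq2$. Oikhberg and Ricard [OR] then built a Hilbertian space whose infinite-dimensional subquotients (quotients of subspaces) all fail the OAP. Oikhberg [O] showed that any prescribed homogeneous Hilbertian space can be completely finitely representable in such an example.

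We ask how classical, and how close to $OH$, an example can be. The natural class to consider is that of the subquotients of $R\oplus C$. Up to complete isomorphism, these are the separable spaces that embed, together with their duals, in a noncommutative $L_1$-space (see [JX]). Subspaces and quotients of $R\oplus C$ have the OAP by a structure theorem of Xu [X], and we know of no earlier subquotient without it. We prove three results.

* A finite direct sum of spaces $(C,R)_\theta$ has a subspace without the OAP exactly when three values of $\theta$ occur. It has such a subquotient exactly when two values occur (Theorem 1 and Corollary 2).
* A subquotient of $R\oplus C$ that lies within $(t_n)$ of $OH$, in a sense defined below, can fail the OAP exactly when $\sum_k t_{k!}<\infty$ (Theorem 3).
* In general, the distances from the $n$-dimensional subspaces of an example to $OH_n$ can grow arbitrarily slowly, even if all its infinite-dimensional subquotients are required to fail the OAP (Theorem 5). Thus the theorem of [JS] has no operator space analogue. There are also examples inside $K(\ell_2)$ that are arbitrarily close to $R$.

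The vectors $z_i$ and the trace criterion below come from [S] and [A]. Weighted sums of rows and columns are a standard tool of [X] and [JX]. Averaging nested projections is a device familiar from quasicentral approximate units [V]. The last construction follows [OR] in attaching mutually distant structures to a dense family of finite rank maps, and [JP] in obtaining such structures from random matrices.

We refer to [ER2], [P1] and [P2] for operator spaces. Direct sums carry the maximum norm. *Homogeneous* means that $\|T\|_{cb}=\|T\|$ for every operator $T$ on the space. We write $\lesssim$ for inequality up to a constant independent of the running indices.

Let $H_\theta=(C,R)_\theta$, so that $H_0=C$, $H_{1/2}=OH$ and $H_1=R$. Each $H_\theta$ is homogeneous and isometric to $\ell_2$, and $H_\theta^*=H_{1-\theta}$. Every matrix $x$ over $\ell_2$ satisfies $\|x\|_{H_\theta}\le\|x\|_C^{1-\theta}\|x\|_R^\theta$. In particular, a row of $m$ orthonormal vectors has norm at most $m^{\theta/2}$ in $H_\theta$, and a column has norm at most $m^{(1-\theta)/2}$. Each $H_\theta$ is a subquotient of $R\oplus C$ [X].

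Let $\|\cdot\|_\wedge$ be the norm of the operator space projective tensor product $V^*\hat\otimes V$. Given strictly positive probability vectors $\mu$ and $\nu$, put $w_{ij}=\sqrt{\mu_i\nu_j}$. If $x$ and $f$ are matrices of the same shape over $V$ and $V^*$, the definition of this norm gives
$$\Big\|\sum_{i,j}w_{ij}\,f_{ij}\otimes x_{ij}\Big\|_\wedge\le\|f\|\,\|x\|.\tag{1}$$
For a linear map $T:V_1\to V_2$ we have
$$\|T\|_{cb}=\sup\Big|\sum_{i,j}w_{ij}\,f_{ij}(Tx_{ij})\Big|,\tag{2}$$
where the supremum runs over all $N,\mu,\nu$ and all $x\in M_N(V_1)$, $f\in M_N(V_2^*)$ of norm at most one. To see this, write two unit vectors that norm $[f_{kl}(Tx_{ij})]$ in Schmidt form, and absorb the resulting unitaries into $x$ and $f$.

The space $V$ has the OAP if every $x\in K(\ell_2)\otimes_{\min}V$ is a norm limit of elements $(I\otimes T)x$ with $T$ of finite rank. This follows from the completely bounded approximation property (CBAP), which asks that finite rank maps with uniformly bounded cb-norms converge pointwise to the identity. Effros and Ruan [ER1] showed that the OAP is equivalent to injectivity of the canonical map $V^*\hat\otimes V\to V^*\otimes_{\min}V$.

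**Enflo's Criterion.** *Suppose that $\beta_n\in V^*\otimes V$ satisfy*

*(i) $\operatorname{tr}\beta_n=1$;*

*(ii) $\beta_n(v)\to0$ for all $v$ in a set with dense span;*

*(iii) $\sum_n\|\beta_{n+1}-\beta_n\|_\wedge<\infty$.*

*Then $V$ fails the OAP.*

Indeed, the $\beta_n$ converge in $V^*\hat\otimes V$ to a tensor of trace one that induces the zero operator.

## The Construction

Fix $0\le\theta<\theta'\le1$. Let $E$ be a homogeneous operator space isometric to $\ell_2$ such that, for some $d>0$ and all $m$,
$$\|(e_1,\dots,e_m)\|_E\le m^{\theta'/2-d},\qquad \|(e_1,\dots,e_m)^t\|_E\le m^{(1-\theta)/2-d}.\tag{3}$$
For example, $E$ can be $H_{\theta''}$ with $\theta<\theta''<\theta'$, the sum $H_\theta+H_{\theta'}$, or $\mathrm{MIN}(\ell_2)$. We may assume that $d\le(\theta'-\theta)/2$. Then the first inequality also holds in $H_\theta$, and the second in $H_{\theta'}$.

Let $\sigma_n=\{2^n,\dots,2^{n+1}-1\}$ and $\lambda_n=2^{nd/16}$. For $i\ge1$, put
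$$z_i=e_{2i}-e_{2i+1}+\sum_{l=0}^3e_{4i+l},\qquad \varphi_i=\tfrac12(e_{2i}^*-e_{2i+1}^*)-\tfrac14\sum_{l=0}^3e_{4i+l}^*.$$
We have $\varphi_{i'}(z_i)=0$ for all $i,i'$. Indeed, the supports meet only if $i'=i$ or one index is the integer part of half the other, and in each case the terms cancel.

For finitely supported $\xi$, define
$$A\xi=\sum_n\lambda_n^8\sum_{i\in\sigma_n}\varphi_i(\xi)e_i.$$
Then $Az_i=0$, and $A$ has norm $\lesssim\lambda_n^8$ on the vectors supported in $\sigma_{n+1}\cup\sigma_{n+2}$.

Give $j\in\sigma_n$ the color $c(j)=(j\bmod4)+4(n\bmod 2)\in\{0,\dots,7\}$. The six indices in the support of $z_i$ have different colors. Let $Z$ be the closed span in $H_\theta\oplus E\oplus H_{\theta'}$ of
$$y_j=\big(\lambda_n^{-c(j)}e_j,\ Ae_j,\ \lambda_n^{c(j)}e_j\big),\qquad j\in\sigma_n,\ n\ge1.$$

**Theorem 1.** *The subspace $Z$ of $H_\theta\oplus E\oplus H_{\theta'}$ fails the OAP. In particular, each of $C\oplus OH\oplus R$, $C\oplus(R+C)\oplus R$ and $C\oplus\mathrm{MIN}(\ell_2)\oplus R$ has a subspace without the OAP.*

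Let $y_j^*\in Z^*$ be biorthogonal to the $y_j$. For $j\in\sigma_n$, this functional is induced both by $\lambda_n^{c(j)}e_j^*$ on the first summand and by $\lambda_n^{-c(j)}e_j^*$ on the third. We apply the criterion to
$$\beta_n=2^{-n}\sum_{j\in\sigma_n}y_j^*\otimes y_j.$$

*Conditions (i) and (ii).* The trace is $2^{-n}|\sigma_n|=1$, and $\beta_n(y_j)=0$ unless $j\in\sigma_n$.

*Condition (iii).* Let $\tilde z_i$ and $\tilde\varphi_i$ be obtained from $z_i$ and $\varphi_i$ by replacing $e_j,e_j^*$ with $y_j,y_j^*$. Take $i\in\sigma_n$, $n\ge1$. The middle component of $\tilde z_i$ vanishes, so $\|\tilde z_i\|\lesssim\lambda_n^7$. The functional $\tilde\varphi_i$ is induced by $\lambda_n^{-8}e_i^*$ on the middle summand. Hence
$$\Big\|2^{-n}\sum_{i\in\sigma_n}\tilde\varphi_i\otimes\tilde z_i\Big\|_\wedge\lesssim\lambda_n^{-1}.\tag{4}$$

Expand each $\tilde\varphi_i\otimes\tilde z_i$ into $36$ terms. The six diagonal terms contribute exactly $\beta_{n+1}-\beta_{n+2}$ to the tensor in (4). Split each of the other $30$ sums according to the parity of $i$. This gives $60$ tensors, each of the form $2^{-n}\gamma$ times a scalar of modulus at most $1/2$, where
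$$\gamma=\sum_{i\in I}y^*_{g(i)}\otimes y_{g'(i)},\qquad |I|=m=2^{n-1}.$$
Here $g$ and $g'$ are injective maps into $\sigma_{n+1}\cup\sigma_{n+2}$, and the colors $c=c(g(i))$ and $c'=c(g'(i))$ are different and independent of $i\in I$. Note that $m^{-d}\lesssim\lambda_n^{-16}$.

If $c>c'$, arrange $f=(y^*_{g(i)})$ and $x=(y_{g'(i)})$ as rows, and compute $f$ on the third summand. Homogeneity and (3) give
$$\|f\|\lesssim\lambda_n^{-c}m^{(1-\theta')/2},\qquad \|x\|\lesssim m^{\theta'/2}\max(\lambda_n^{c'},\lambda_n^8m^{-d}).$$
If $c<c'$, arrange them as columns, and compute $f$ on the first summand. Now
$$\|f\|\lesssim\lambda_n^{c}m^{\theta/2},\qquad \|x\|\lesssim m^{(1-\theta)/2}\max(\lambda_n^{-c'},\lambda_n^8m^{-d}).$$
In both cases, (1) with uniform $\mu,\nu$ yields $\|\gamma\|_\wedge\le\sqrt m\,\|f\|\|x\|\lesssim m/\lambda_n$. Together with (4), this gives $\|\beta_{n+1}-\beta_{n+2}\|_\wedge\lesssim\lambda_n^{-1}$, which is summable. Theorem 1 is proved. ∎

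**Corollary 2.** *Let $X$ be a finite direct sum of spaces $H_\theta$. Then $X$ has a subspace without the OAP if and only if at least three values of $\theta$ occur. It has a subquotient without the OAP if and only if at least two values occur.*

*Proof.* By homogeneity, $H_\theta\oplus H_\theta$ is completely isomorphic to $H_\theta$, and the subquotients of $H_\theta$ have the CBAP. The examples come from Theorem 1. For three values take $E=H_{\theta''}$. For two values take $E=H_\theta+H_{\theta'}$, which is completely isomorphic to a quotient of $H_\theta\oplus H_{\theta'}$.

It remains to see that every subspace $Y$ of $H_\theta\oplus H_{\theta'}$ has the CBAP. This follows from [X, Proposition 2.1]; we recall the argument. Give $Y$ the Hilbert norm $(\|y_1\|^2+\|y_2\|^2)^{1/2}$, and write $\|y_1\|^2=\langle Dy,y\rangle$. Decompose $Y$ into spectral subspaces of $D$ on which each of $D$ and $1-D$ either vanishes or varies by a factor at most $2$. Choose an orthonormal basis in each of them. The coordinate projections have norm at most $\sqrt2$ for both seminorms $\|y_1\|$ and $\|y_2\|$. By homogeneity, their cb-norms are at most $\sqrt2$. ∎

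Xu [X] proved that every subquotient of $H_{1/p}\oplus H_{1-1/p}$ embeds completely isomorphically in a noncommutative $L_p$-space when $1\le p<2$. Hence, for each such $p$, there is a space without the OAP that embeds in a noncommutative $L_p$-space together with its dual.

## The Critical Rate

Let $t=(t_n)$ be positive and nonincreasing. Let $Z$ be an operator space whose underlying Banach space is $\ell_2$ with an equivalent norm. We say that $Z$ *lies within $t$ of $OH$* if there are positive nonincreasing sequences with $a_nb_n=t_n$, and a constant $K$, such that every operator $W$ on $\ell_2$ satisfies
$$\begin{aligned}\|W:Z\to OH\|_{cb}&\le K\quad\text{if }s_n(W)\le a_n\text{ for all }n,\\ \|W:OH\to Z\|_{cb}&\le K\quad\text{if }s_n(W)\le b_n\text{ for all }n.\end{aligned}$$
Here $s_n(W)$ are the singular (approximation) numbers of $W$.

For constant $t$, the condition says that $Z$ is completely isomorphic to $OH$. In general, applying it to multiples of orthogonal projections shows that every $n$-dimensional subspace of $Z$ is $K^2/t_n$-completely isomorphic to $OH_n$ and $K^2/t_n$-completely complemented.

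**Theorem 3.** *There is a subquotient of $R\oplus C$ that lies within $t$ of $OH$ and fails the OAP if and only if*
$$\sum_{k=1}^\infty t_{k!}<\infty.$$
*If the series diverges, every subquotient of $R\oplus C$ that lies within $t$ of $OH$ has the CBAP.*

Subquotients are understood up to complete isomorphism. By condensation, the condition is equivalent to $\sum_{n\ge3}t_n/(n\log\log n)<\infty$. For $t_n=(\log(n+1))^{-c}$, an example exists exactly when $c>1$. In the divergent case we use the full definition above; we do not decide whether the bound on the distances to $OH_n$ alone would suffice.

Let $V=S/S_0$ be a subquotient of $R\oplus C$. For $u>0$, let $\|\cdot\|_u$ be the quotient norm on $V$ induced by
$$\big(u^{1/2}\|r\|^2+u^{-1/2}\|c\|^2\big)^{1/2},\qquad(r,c)\in S,$$
and let $\|\cdot\|_u^*$ be its dual norm. The unadorned norm of a vector or functional below is the Hilbert norm of $\ell_2$. Put $u_{ij}=\mu_i/\nu_j$. Both halves of the theorem use the following lemma, which we prove at the end of the section.

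**Lemma 4.** *(a) If $x\in M_N(V)$ and $f\in M_N(V^*)$ have norm at most one, then*
$$\sum w_{ij}\|x_{ij}\|_{u_{ij}}^2\le2,\qquad\sum w_{ij}\big(\|f_{ij}\|_{u_{ij}}^*\big)^2\le2.$$

*(b) If $x\in M_N(OH)$, then $\sum w_{ij}\|x_{ij}\|^2\le\|x\|^2$.*

*(c) If $g,g'\in M_N$ are contractions and $L\ge1$, then $\sum_{u_{ij}\ge L}w_{ij}|g_{ij}g'_{ij}|\le L^{-1/2}$. The same bound holds for the sum over $u_{ij}\le1/L$.*

### The divergent case

Let $Z$ be a subquotient lying within $t$ of $OH$, and fix a finite-dimensional $F_0\subset Z$. We construct a finite rank map $T$ that is the identity on $F_0$, with $\|T\|_{cb}$ bounded independently of $F_0$.

For $l\in\mathbb Z$, write $\|z\|_{2^l}^2=\langle D_lz,z\rangle$, with $D_l$ positive and invertible. The spectrum of $D_l$ meets $O(|l|+1)$ intervals $[2^m,2^{m+1})$. Let $P_{l,m}$ be the corresponding spectral projections, and put
$$\mathcal E_l(Q)=\sum_mP_{l,m}QP_{l,m}.$$
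If $Q$ is a contraction on $\ell_2$, then $\mathcal E_l(Q)$ has norm at most $\sqrt2$ for $\|\cdot\|_{2^l}$. Hence it has norm at most $2$ for $\|\cdot\|_u$ whenever $2^l\le u<2^{l+1}$.

Define
$$F_k=F_{k-1}+\sum_{|l|\le k^2}\sum_mP_{l,m}F_{k-1}.$$
At step $k$ the dimension grows by a factor $O(k^4)$. So there is $k_0\ge1$ such that $\dim F_k\le N_k:=(5k)!$ for $k\ge k_0$. Let $Q_k$ be the orthogonal projection onto $F_k$, and put $\Pi_k=Q_{k+1}-Q_{k-1}$.

Suppose that $|l|\le k^2$ and $U=\sum_m\pm P_{l,m}$. Then $U^2=1$, $UF_{k-1}\subset F_k$ and $UF_k\subset F_{k+1}$. Therefore $Q_{k-1}\le UQ_kU\le Q_{k+1}$. Averaging over the signs gives
$$-\Pi_k\le Q_k-\mathcal E_l(Q_k)\le\Pi_k.$$
It follows that, for $z\in Z$, $\phi\in Z^*$ and $2^l\le u<2^{l+1}$,
$$|\phi(Q_kz)|\le2\|\phi\|_u^*\|z\|_u+\|\phi\Pi_k\|\,\|\Pi_kz\|.\tag{5}$$

Let $x,f,\mu,\nu$ be as in (2), and let $k\ge k_0$. Estimate (5) applies to every pair $(i,j)$ with $2^{-k^2}<u_{ij}<2^{k^2}$. For the other pairs, write $Q_k$ as a sum of at most $N_k$ orthogonal projections of rank one and use Lemma 4(c). Their total contribution is $\lesssim N_k2^{-k^2/2}\lesssim1$. By Lemma 4(a), we obtain
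$$\Big|\sum w_{ij}f_{ij}(Q_kx_{ij})\Big|\lesssim1+\sum w_{ij}\|f_{ij}\Pi_k\|\,\|\Pi_kx_{ij}\|,\tag{6}$$
with a constant independent of $F_0$ and $k$.

By monotonicity, $\sum_kt_{N_{k+1}}=\infty$. Choose $k_1$ and numbers $0\le\tau_k\le t_{N_{k+1}}$, $k_0\le k\le k_1$, with $\sum\tau_k=1$. Summing over these $k$, put
$$T=\sum\tau_kQ_k,\qquad A=\Big(\sum a_{N_{k+1}}^2\Pi_k\Big)^{1/2},\qquad B=\Big(\sum b_{N_{k+1}}^2\Pi_k\Big)^{1/2}.$$
Then $T$ is the identity on $F_0$.

The operator $A$ is supported on the blocks $F_j\ominus F_{j-1}$, $k_0\le j\le k_1+1$. On the $j$th block it is a scalar not exceeding $\sqrt2\,a_{N_j}$. Since $\dim F_j\le N_j$, we get $s_n(A)\le\sqrt2\,a_n$. Likewise $s_n(B)\le\sqrt2\,b_n$. Thus the matrices $[Ax_{ij}]$ and $[f_{ij}B]$ have norm at most $\sqrt2K$ over $OH$ and $OH^*=OH$, respectively.

By (6), Cauchy–Schwarz and Lemma 4(b),
$$\Big|\sum w_{ij}f_{ij}(Tx_{ij})\Big|\lesssim1+\sum w_{ij}\|f_{ij}B\|\,\|Ax_{ij}\|\le1+2K^2.$$
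By (2), $Z$ has the CBAP.

### The convergent case

We first describe a tree that will also serve in the next section. Let $n_{k+1}=M_kn_k$ be positive integers, with $M_k\in\mathbb N$. Take disjoint sets $\Omega_k$ with $|\Omega_1|=n_1$ and $\Omega_{k+1}=\Omega_k\times\{1,\dots,M_k\}$. Index an orthonormal basis $(e_v)$ of $\ell_2$ by their union.

For $\kappa=(k,m,\varepsilon)$, with $1\le m\le M_k$ and $\varepsilon=\pm1$, define an isometry
$$U_\kappa:\ell_2(\Omega_k)\to\ell_2,\qquad U_\kappa e_v=(e_v+\varepsilon e_{(v,m)})/\sqrt2.$$
We call $k$ the *level* of $\kappa$ and put $\kappa'=(k,m,-\varepsilon)$. The ranges of $U_\kappa$ and $U_{\kappa'}$ are orthogonal. Writing $z^*=\langle\cdot,z\rangle$, set
$$\beta_k=\frac1{n_k}\sum_{v\in\Omega_k}e_v^*\otimes e_v,\qquad \gamma_\kappa=\frac1{n_k}\sum_{v\in\Omega_k}(U_\kappa e_v)^*\otimes U_{\kappa'}e_v.$$
These $\beta_k$ satisfy conditions (i) and (ii). The mixed terms cancel when we sum over $\varepsilon$, so
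$$\beta_k-\beta_{k+1}=\frac1{M_k}\sum_{m,\varepsilon}\gamma_{(k,m,\varepsilon)}.\tag{7}$$

Assume now that $\sum t_{k!}<\infty$ and, after rescaling, that $t_1\le1$. Put
$$d_k=\lfloor k/40\rfloor!,\qquad\lambda_k=\min(k^2,1/t_{d_k}).$$
The sequence $(\lambda_k)$ is nondecreasing, $\lambda_k\ge1$, and $\sum1/\lambda_k<\infty$. Take $n_1=1$, and let $M_k$ be the largest power of $2$ not exceeding $\sqrt k$. Then $n_k=k^{k/2+o(k)}$.

Number the indices $\kappa$ of level $k$ by $j(\kappa)=1,\dots,2M_k$, and define
$$\rho_\kappa=k^{\omega_kk+4j(\kappa)},\qquad \omega_k=\begin{cases}1/20,&k\text{ even},\\ 1/10,&k\text{ odd}.\end{cases}$$
From now on we use only levels $k\ge k_0$, where $k_0$ is so large that the following hold for every $\kappa$ of level $k$:

* $k^{k/20}\le\rho_\kappa\le n_k^{1/4}$;
* $\min(\rho_\kappa/\rho_\iota,\rho_\iota/\rho_\kappa)\le k^{-4}$ whenever $\iota\ne\kappa$ has level $k-1$, $k$ or $k+1$.

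Realize $R$ and $C$ on the Hilbert sum $\bigoplus_\kappa\ell_2(\Omega_k)$. Let $G$ be the quotient of $R\oplus C$ by the common kernel of the maps
$$(r,c)\longmapsto y_\kappa=\rho_\kappa r_\kappa+\rho_\kappa^{-1}c_\kappa.$$
An element of $G$ is determined by its coordinates $y_\kappa$. Each coordinate can be represented either by $r_\kappa=y_\kappa/\rho_\kappa$ or by $c_\kappa=\rho_\kappa y_\kappa$.

Let $\Gamma z\in G$ have coordinates $\lambda_kU_\kappa^*z$. The map $\Gamma:\ell_2\to G$ is bounded, because $\sum_\kappa\lambda_k^2\rho_\kappa^{-2}<\infty$. Our space is its graph,
$$Z=\{(z,\Gamma z):z\in\ell_2\}\subset OH\oplus G,$$
which we identify with $\ell_2$. It is completely isomorphic to a subquotient of $R\oplus C$.

*Condition (iii).* Fix $\kappa$ of level $k$. Since $n_k$ is a power of $2$ and $1\le\rho_\kappa\le n_k^{1/4}$, we can write $n_k=pq$ with $(q/p)^{1/4}$ within a factor $2$ of $\rho_\kappa$. Arrange the vectors $n_k^{-1/4}e_v$, $v\in\Omega_k$, in a $p\times q$ matrix $\delta$. Then
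$$\|\delta\|_R\le2\rho_\kappa,\qquad\|\delta\|_C\le2/\rho_\kappa,\qquad\|\delta\|_{OH}\le2.$$
Let $x=[U_{\kappa'}\delta_{ij}]$ and $f=[(U_\kappa\delta_{ij})^*]$. By (1) with uniform $\mu,\nu$, we have $\|\gamma_\kappa\|_\wedge\le\|f\|\|x\|$.

The $\iota$-coordinate of $\Gamma x$ vanishes if $\iota=\kappa$, or if the two levels differ by more than one. There are $O(\sqrt k)$ other coordinates. Represent each in $R$ or in $C$, whichever gives the smaller norm. Its norm is then at most
$$2\lambda_{k+1}\min(\rho_\kappa/\rho_\iota,\rho_\iota/\rho_\kappa)\lesssim k^{-2}.$$
Since $\|x\|_{OH}\le2$, it follows that $\|x\|\lesssim1$.

On the other hand, $f$ is induced by the matrix of functionals
$$(r,c)\longmapsto\lambda_k^{-1}\big[\langle\rho_\kappa r_\kappa+\rho_\kappa^{-1}c_\kappa,\delta_{ij}\rangle\big]$$
on $G$. As $R^*=C$ and $C^*=R$, we get
$$\|f\|\le\lambda_k^{-1}\big(\rho_\kappa\|\delta\|_C+\rho_\kappa^{-1}\|\delta\|_R\big)\le4/\lambda_k.$$
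By (7), $\|\beta_k-\beta_{k+1}\|_\wedge\lesssim1/\lambda_k$. Hence $Z$ fails the OAP.

*The distance to $OH$.* We take $a_n=1$ and $b_n=t_n$. The identity $Z\to OH$ is completely contractive. It therefore suffices to bound $\|\Gamma W:OH\to G\|_{cb}$ when $s_n(W)\le t_n$ for all $n$.

Choosing the better representative of each coordinate gives
$$\|\Gamma z\|_u^2\le\sum_k\lambda_k^2\,\pi_k(u)\,\big\|z|_{\Omega_k\cup\Omega_{k+1}}\big\|^2,$$
where
$$\pi_k(u)=\sum_{\kappa\text{ of level }k}\min\Big(\frac{\sqrt u}{\rho_\kappa^2},\frac{\rho_\kappa^2}{\sqrt u}\Big).$$
The $\rho_\kappa$ of one level form a geometric progression, so $\pi_k(u)\lesssim1$. If $u<k^{k/10}$, then $\lambda_k^2\pi_k(u)\le2k^{9/2-k/20}\lesssim1$. Consequently,
$$\|\Gamma z\|_u\lesssim\lambda_k\|z\|\quad\text{for }u\in I_k=\big[k^{k/10},(k+1)^{(k+1)/10}\big),\ k\ge k_0,$$
and $\|\Gamma z\|_u\lesssim\|z\|$ for $u<k_0^{k_0/10}$.

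Choose an orthogonal projection $P_k$ of rank at most $d_k$ with $\|W(1-P_k)\|\le t_{d_k}\le1/\lambda_k$. For $u\in I_k$ we then have
$$\|\Gamma Wz\|_u^2\lesssim\|z\|^2+k^4\|P_kz\|^2.$$
Let $x$ be in the unit ball of $M_N(OH)$. Apply Lemma 4(b) to the first term, and Lemma 4(c) to each coordinate of $P_kx$. Since $d_k\le k^{k/40}$,
$$\sum w_{ij}\|\Gamma Wx_{ij}\|_{u_{ij}}^2\lesssim1+\sum_kk^4d_k\,k^{-k/20}\lesssim1.$$
Now (2), Cauchy–Schwarz and Lemma 4(a) for $G^*$ give $\|\Gamma W\|_{cb}\lesssim1$. This proves Theorem 3, once we have the lemma.

**Proof of Lemma 4.** (a) Matrices $r$ over $R$ and $c$ over $C$ satisfy
$$\sum_j\|r_{ij}\|^2\le\|r\|^2,\qquad\sum_i\|c_{ij}\|^2\le\|c\|^2.$$
Also $w_{ij}u_{ij}^{1/2}=\mu_i$ and $w_{ij}u_{ij}^{-1/2}=\nu_j$. If $(r,c)\in M_N(S)$ lifts $x$, the first sum in (a) is thus at most
$$\sum\big(\mu_i\|r_{ij}\|^2+\nu_j\|c_{ij}\|^2\big)\le\|r\|^2+\|c\|^2.$$
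Take the infimum over all liftings.

For the second sum, regard $f$ as a complete contraction $S\to M_N$, and extend it to $R\oplus C$ by the Arveson–Wittstock theorem. Its restrictions $f'\in M_N(R^*)=M_N(C)$ and $f''\in M_N(C^*)=M_N(R)$ have norm at most one. The sum is at most $\sum(\nu_j\|f'_{ij}\|^2+\mu_i\|f''_{ij}\|^2)\le2$.

(b) If $x=\sum x_k\otimes e_k$, then $\|x\|^2=\|\sum x_k\otimes\bar x_k\|$. Test this operator on the unit vectors $\sum\sqrt{\nu_j}\,e_j\otimes e_j$ and $\sum\sqrt{\mu_i}\,e_i\otimes e_i$.

(c) If $u_{ij}\ge L$, then $w_{ij}\le\mu_iL^{-1/2}$, while $\sum_j|g_{ij}g'_{ij}|\le1$. The other case is symmetric. ∎

## Arbitrary Rates

The restriction in Theorem 3 disappears outside the subquotients of $R\oplus C$.

**Theorem 5.** *Let $h:\mathbb N\to[1,\infty)$ be nondecreasing and unbounded, and let $0\le\theta\le1$. There is an operator space $Z$, isometric to $\ell_2$, with the following properties.*

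*(a) The identity $Z\to H_\theta$ is completely contractive, and $\|W:H_\theta\to Z\|_{cb}\le h(n)\|W\|$ whenever $W$ has rank at most $n$.*

*(b) Every infinite-dimensional subquotient of $Z$ fails the OAP.*

*For $\theta=1$ there is also a subspace of $K(\ell_2)$, isometric to $\ell_2$, that satisfies (a) and fails the OAP.*

By (a), every $n$-dimensional subspace of $Z$ is $h(n)$-completely isomorphic to the $n$-dimensional version of $H_\theta$, and is $h(n)$-completely complemented. The hypothesis on $h$ is optimal: for bounded $h$, (a) makes $Z$ completely isomorphic to $H_\theta$.

If $t_n\downarrow0$, the choice $\theta=1/2$, $h(n)=(t_1/t_n)^{1/2}$ gives a space within $t$ of $OH$. To see this, split the singular value expansion of $W$ according to $4^{-j-1}<t_n/t_1\le4^{-j}$. By (a), the $j$th piece has cb-norm at most $2^{1-j}t_1$.

We need one fact about unitary matrices.

**Lemma 6.** *Given $m$ and $N_0$, there are $N$ and unitaries $g_1,\dots,g_m\in M_N$, orthonormal for the normalized trace, such that*
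$$\Big\|\sum_iA_i\otimes g_i\Big\|\le3\Big(\sum_i\|A_i\|^2\Big)^{1/2}\qquad(A_i\in M_{N_0}).$$

*Proof.* Let $g_i$ be independent Haar unitaries of size $N$. By the strong convergence theorem of Collins and Male [CM], the left side converges almost surely, as $N\to\infty$, to the corresponding norm for the generators of the free group in the regular representation. By [HP], that norm is at most $2\max(\|\sum A_iA_i^*\|,\|\sum A_i^*A_i\|)^{1/2}$. Compactness makes the convergence uniform on bounded sets of coefficients, which gives the inequality for large $N$. To obtain orthonormality, replace $g_i$ by $\bigoplus_{\varepsilon\in\{\pm1\}^m}\varepsilon_ig_i$. ∎

The same inequality holds for the conjugates $\bar g_i$.

**Proof of Theorem 5.** Put $\lambda_k=2^k$. Choose integers $n_1<n_2<\cdots$, each dividing the next, such that $n_k\ge81\lambda_k^2$ and
$$h(r)\ge\lambda_k\quad\text{whenever }r\ge n_k/(9\lambda_k^2).$$
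Choose a sequence of isometries $U_j:\ell_2^{m_j}\to\ell_2$, where $m_j=n_{k_j}$. We require that, for each $k$, those with $k_j=k$ be norm dense among the isometries $\ell_2^{n_k}\to\ell_2$. Apply Lemma 6 successively to get $g^j_1,\dots,g^j_{m_j}\in M_{N_j}$, taking $N_0$ at least as large as all the earlier sizes.

For a linear map $U:\ell_2^{m_j}\to\ell_2$, define
$$\Psi_j[U](z)=m_j^{-1/2}\sum_i\langle z,Ue_i\rangle\,\bar g_i^j.$$
The cb-norm of a map $H_\theta\to M_N$ is at most the larger of the row and column norms of its values on an orthonormal basis. Hence
$$\big\|\Psi_j[U]:H_\theta\to M_{N_j}\big\|_{cb}\le\|U\|\min\Big(1,\,3\sqrt{\operatorname{rank}U/m_j}\Big).\tag{8}$$
The first bound follows from unitarity of the $g_i^j$ and homogeneity. For the second, $\Psi_j[U]$ vanishes on $(\operatorname{ran}U)^\perp$ and has norm at most $3m_j^{-1/2}\|U\|$ by Lemma 6.

Put $\Phi_j=\lambda_{k_j}\Psi_j[U_j]$, and let
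$$Z=\big\{(z,\Phi_1z,\Phi_2z,\dots):z\in\ell_2\big\}\subset H_\theta\oplus\prod_jM_{N_j}.$$
Let $W$ be a contraction of rank $r$, and let $k=k_j$. By (8), the map $\Phi_jW=\lambda_k\Psi_j[W^*U_j]$ has cb-norm at most $1$ if $r<n_k/(9\lambda_k^2)$. Otherwise its cb-norm is at most $\lambda_k\le h(r)$. This proves (a). The case $r=1$ shows that $\|\Phi_j\|\le1$, so $Z$ is isometric to $\ell_2$.

Let $Y=S/S_0$ be an infinite-dimensional subquotient of $Z$, and identify it with the Hilbert space $S\ominus S_0$. Build the tree of the previous section on an orthonormal basis of $Y$. Conditions (i) and (ii) hold as before.

*Condition (iii).* By (7), it suffices to prove that
$$\Big\|\frac1{n_k}\sum_i(Ue_i)^*\otimes U'e_i\Big\|_{Y^*\hat\otimes Y}\le\frac2{\lambda_k}\tag{9}$$
for any isometries $U,U':\ell_2^{n_k}\to S\ominus S_0$ with orthogonal ranges.

Choose $j$ with $k_j=k$ and $\|U_j-U\|\le1/\lambda_k$. Put
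$$f=\Psi_j[U],\qquad x=m_j^{-1/2}\sum_ig_i^j\otimes U'e_i.$$
Since $f=\lambda_k^{-1}\Phi_j+\Psi_j[U-U_j]$, its cb-norm on $Z$ is at most $2/\lambda_k$. It vanishes on $S_0$, so it defines an element of $M_{N_j}(Y^*)$ with the same bound.

We claim that $\|x\|_{M_{N_j}(Z)}\le1$. Its norms over $R$ and $C$ equal one, so its norm over $H_\theta$ is at most one. On the range of $U'$, the map $\Phi_j$ agrees with $\lambda_k\Psi_j[U'U'^*U_j]$. By (8), this has cb-norm at most
$$\lambda_k\|U'^*U_j\|=\lambda_k\|U'^*(U_j-U)\|\le1.$$
Finally, let $l\ne j$ and $b=U_l^*U'$. Then
$$(I\otimes\Phi_l)x=\frac{\lambda_{k_l}}{\sqrt{m_jm_l}}\sum_{i,i'}b_{i'i}\,g_i^j\otimes\bar g_{i'}^l.$$
Apply Lemma 6 to the later of the two families, and then, with scalar coefficients, to the earlier one. This bounds the norm of the double sum by $9\|b\|_2\le9\sqrt{m_j}$, where $\|b\|_2$ is the Hilbert–Schmidt norm. Thus $\|(I\otimes\Phi_l)x\|\le9\lambda_{k_l}/\sqrt{m_l}\le1$, and the claim follows.

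Apply (1) to $f$ and the image of $x$ in $M_{N_j}(Y)$, with uniform $\mu,\nu$. Since the $g_i^j$ are orthonormal, the resulting tensor is the one in (9). This proves (9), and hence (b).

For the last assertion take $H_\theta=R$, fix one tree in $\ell_2$, and let $(U_j)$ enumerate only its isometries $U_\kappa$. The proof of (a) is unchanged. The proof of (9) applies with $Y=Z$, $U=U_\kappa$ and $U'=U_{\kappa'}$, so $Z$ fails the OAP. Each basis vector is now annihilated by all but finitely many $\Phi_j$, and $\|\Phi_j\|\le1$. Therefore
$$Z\subset R\oplus\Big(\bigoplus_jM_{N_j}\Big)_{c_0},$$
and this space embeds completely isometrically in $K(\ell_2)$. ∎
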